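\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Angle-dependent branching Brownian motion\\ with an arbitrary set of preferred directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
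\maketitle

\begin{abstract}
We study a branching Brownian motion in $\R^d$, $d\ge2$, whose branching rate $b$ depends only on the direction and has maximum $1$. Berestycki, Geldbach and Pain found the maximal distance $M_t$ to the origin, up to a tight error, when $d=2$ and $b$ has a single peak of power type. We remove all assumptions on the shape of $b$. For every $b$ that is H\"older continuous with exponent larger than $2/3$,
\[
M_t=\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t+\frac1{\sqrt2}\log H(t)+O_\P(1),
\]
where $H$ is a Feynman--Kac functional of Brownian motion on the sphere. The threshold $2/3$ is optimal, and below it we find the optimal exponent of the error. Above it, every limit point of the extremal process is a decorated Cox process. For smooth $b$ we reduce $H$ to an integral over the sphere. We also construct a $C^\infty$ rate for which no centering makes $M_t$ converge in law.
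\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 60J80, 60J65, 60G70.\\
\textbf{Keywords:} branching Brownian motion, maximal displacement, extremal process, inhomogeneous environment.

\tableofcontents

\section{Introduction}

\subsection{Model and main results}

In standard branching Brownian motion (BBM) on the line, particles diffuse independently and split in two at rate $1$. Its maximum $M^{1\mathrm d}_t$ lies within a tight distance of $m^{1\mathrm d}(t)=\sqrt2t-\frac3{2\sqrt2}\log t$ \cite{Bra78,Bra83}. Seen from $m^{1\mathrm d}(t)$, the particles converge to a Cox process of intensity $c_\star D_\infty\sqrt2e^{-\sqrt2x}dx$, in which each atom is decorated by an independent copy of a point process $\mathcal D$ with top atom $0$ \cite{ABBS,ABK13}. Here $D_\infty$ is the limit of the derivative martingale \cite{LS} and $c_\star>0$ is a constant.

We consider the following inhomogeneous version. Let $d\ge2$, let $\Sp$ be the unit sphere of $\R^d$ with uniform probability $\sigma$, and let $b\colon\Sp\to[0,1]$. One particle starts at the origin. Particles move as Brownian motions in $\R^d$, and a particle at $x$ splits in two at rate $b(x):=b(x/|x|)$. We write $\cN(t)$ for the population at time $t$, $X_u(s)=R_u(s)\theta_u(s)$ for the trajectory of $u$ in polar form, and $M_t=\max_{u\in\cN(t)}R_u(t)$.

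Berestycki, Geldbach and Pain \cite{BGP} introduced this model for $d=2$. They assumed that $b$ approaches $1$ only at the angle $0$, where $b(\theta)=1-\beta|\theta|^\alpha+O(\theta^2)$ with $\alpha\in(2/3,2)$. They proved that, for an explicit $\vartheta_1>0$,
\begin{equation}\label{eq:BGP}
M_t=\sqrt2t-\frac{\vartheta_1}{\sqrt2}t^{\frac{2-\alpha}{2+\alpha}}-\Big(\frac3{2\sqrt2}-\frac{\alpha}{2\sqrt2(2+\alpha)}\Big)\log t+O_\P(1).
\end{equation}
Our only assumption is
\begin{enumerate}[label=(A)]
\item $\max b=1$, and $b$ is H\"older continuous with exponent $\gamma\in(0,1]$.
\end{enumerate}
Thus $\{b=1\}$ may be any nonempty closed set, and $b$ need not have an expansion near it.

Put $V=1-b$. Let $\Theta$ be a Brownian motion on $\Sp$, with generator $\frac12\Delta$ and initial law $\sigma$, and let $\bP$ be the law of $\omega_s=\Theta_{1/(2s)}$, $s\in(0,\infty]$. We define
\begin{equation}\label{eq:m}
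H(t)=\bE\Big[\exp\Big(-\int_0^tV(\omega_s)\,ds\Big)\Big],\qquad
m(t)=\sqrt2t+\frac{d-4}{2\sqrt2}\log t+\frac1{\sqrt2}\log H(t).
\end{equation}

\begin{thm}\label{thm:main}
Assume \textup{(A)}. The following hold as $t\to\infty$.
\begin{enumerate}
\item If $\gamma>2/3$, then $M_t=m(t)+O_\P(1)$.
\item If $\gamma\le2/3$, then $M_t=m(t)+O_\P\big(t^{\frac{2-3\gamma}{2+\gamma}+\eps}\big)$ for every $\eps>0$.
\item Both exponents are optimal. If $\gamma\le2/3$, $d=2$ and $b(\theta)=1-|\sin(\theta/2)|^\gamma$, then for some $c>0$, with probability tending to $1$,
$M_t\le m(t)-c\max\big(\log t,\,t^{\frac{2-3\gamma}{2+\gamma}}\big)$.
\end{enumerate}
\end{thm}

Next we describe the limit laws. Let $\bQ_t$ be the probability with density $H(t)^{-1}e^{-\int_0^tV(\omega_s)ds}$ with respect to $\bP$. The path space $C((0,\infty],\Sp)$ carries the topology of uniform convergence on each $[s,\infty]$. The extremal process is
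\[
\mathcal E_t=\sum_{u\in\cN(t)}\delta_{(\theta_u(t),\,R_u(t)-m(t))}.
\]

\begin{thm}\label{thm:ext}
Assume \textup{(A)} with $\gamma>2/3$. The family $(\bQ_t)_{t\ge1}$ is tight. To each limit point $\bQ$ as $t\to\infty$ corresponds a random measure $Z$ on $\{b=1\}$, with $0<Z(\Sp)<\infty$ a.s., such that the following holds. If $t_n\to\infty$ and $\bQ_{t_n}\Rightarrow\bQ$, then $\mathcal E_{t_n}$ converges in law, for the vague topology, to $\sum_{i,j}\delta_{(\theta_i,x_i+\Delta_{ij})}$. Here $(\theta_i,x_i)$ is a Cox process of intensity $c_\star Z(d\theta)\sqrt2e^{-\sqrt2x}dx$, and the $\sum_j\delta_{\Delta_{ij}}$ are independent copies of $\mathcal D$. Moreover,
\[
\P(M_{t_n}-m(t_n)\le x)\longrightarrow\E\big[\exp(-c_\star Z(\Sp)e^{-\sqrt2x})\big],\qquad x\in\R.
\]
\end{thm}

For smooth rates the path integral can be removed. View $V$ as a $0$-homogeneous function on $\R^d\setminus\{0\}$, let $A(\theta)$ be the positive part of its Hessian matrix at $\theta\in\Sp$, and set
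\[
\mu(\theta)=\tfrac14\operatorname{tr}\big(\sqrt{\mathrm{Id}+2A(\theta)}-\mathrm{Id}\big),\qquad
I(t)=\int_\Sp e^{-tV}t^{-\mu}\,d\sigma,\qquad
\sigma_t=\frac{e^{-tV}t^{-\mu}}{I(t)}\,\sigma .
\]

\begin{thm}\label{thm:smooth}
Assume that $\max b=1$ and that $b$ has H\"older continuous second derivatives. Then $H(t)\asymp I(t)$, so that
\[
M_t=\sqrt2t+\frac{d-4}{2\sqrt2}\log t+\frac1{\sqrt2}\log\int_\Sp e^{-t(1-b(\theta))}t^{-\mu(\theta)}\sigma(d\theta)+O_\P(1).
\]
If $\sigma_t$ converges weakly, then so does $\bQ_t$, and $H(t)/I(t)$ has a limit in $(0,\infty)$.
\end{thm}

Laplace's method now gives explicit centerings for such rates. Here are three examples, each valid up to $O_\P(1)$.
\begin{itemize}
\item If $\{b=1\}$ is a $k$-dimensional submanifold on which $\mu$ is constant, and the Hessian is nondegenerate in the normal directions, then $M_t=\sqrt2t-\frac1{\sqrt2}\big(\frac{3-k}2+\mu\big)\log t$.
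\item Let $V\asymp\operatorname{dist}(\cdot,E)^\alpha$ with $\alpha>2$, where the $\delta$-neighbourhood of the closed set $E$ has measure $\asymp\delta^{d-1-D}$. For instance, $E$ may be a self-similar Cantor set of dimension $D$. Then $M_t=\sqrt2t+\frac1{\sqrt2}\big(\frac{d-4}2-\frac{d-1-D}\alpha\big)\log t$.
\item For $d=4$ and $b(\theta)=1-\theta_1^2(1+\theta_2^2\theta_3^2)$, we have $\mu=\frac14\big(\sqrt{5+4\theta_2^2\theta_3^2}-1\big)$ on $\{\theta_1=0\}$, and
\[
M_t=\sqrt2t-\frac{1+\sqrt5}{4\sqrt2}\log t-\frac1{2\sqrt2}\log\log t+\frac1{\sqrt2}\log\log\log t .
\]
\end{itemize}

Subsequences can be dispensed with in many cases, but not in all.

\begin{cor}\label{cor:conv}
The convergences of Theorem \ref{thm:ext} hold as $t\to\infty$ in each of the following cases.
\begin{enumerate}
\item $b$ is as in Theorem \ref{thm:smooth} and has a unique maximiser, however degenerate.
\item $b$ satisfies \textup{(A)} with $\gamma>2/3$ and is a nonincreasing function of the distance to a point of $\Sp$.
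\end{enumerate}
\end{cor}

\begin{prop}\label{prop:nonconv}
For $d=2$, there is a $C^\infty$ rate with exactly two maximisers such that $M_t-a(t)$ converges in law for no deterministic function $a$.
\end{prop}

\subsection{Related work}

The closest work is \cite{BGP}. It rests on the spectral analysis of $-\partial_x^2+|x|^\alpha$ on the line, which uses both the single peak and its scale invariance. For $b\equiv1$, tightness is due to Mallein \cite{Mal}, convergence of the maximum to Kim, Lubetzky and Zeitouni \cite{KLZ}, and convergence of the extremal process to \cite{BKLMZ}. The measure $Z$ is then given by the derivative martingale of \cite{SBM}, whose irregularity is studied in \cite{GMR}. Polynomial slowdowns also occur for time-dependent variances \cite{FZ,MZ}. Hanigk and Hartung \cite{HH} recently obtained the extremal process for a rate on $\R$ that takes two values.

We borrow several ideas. Barriers and entropic repulsion go back to Bramson \cite{Bra78,Bra83}, and the removal of a curved barrier by a change of measure to Novikov \cite{Nov}. Comparing the last stretch of time with one-dimensional BBM is done in \cite{KLZ,BKLMZ,BGP}. The final amplification of a small probability is modelled on \cite[Section 6]{BGP}. Expanding a path integral around the centroid of the path, as we do in Section \ref{sec:smooth}, is a device of Feynman and Hibbs \cite{FH}.

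\subsection{Heuristics and structure of the paper}

An extremal particle has radius close to $\sqrt2s$ at time $s$. Its direction is therefore close to a spherical Brownian motion with clock $ds/(2s^2)$, that is, to $\omega$. Compared with $b\equiv1$, the expected number of such particles is multiplied by $H(t)$, which suggests \eqref{eq:m}. Set
\[
\kappa=\frac{2\gamma}{2+\gamma},\qquad L(t)=-\log H(t).
\]
Staying near a zero of $V$ costs at most $Cs^{-\kappa}$ per unit time. The radius fluctuates by a relative amount $s^{-1/2}$, so its effect on the cost should be $\int s^{-\kappa-1/2}ds$. This converges exactly when $\gamma>2/3$.

The difficulty is that a general $V$ has many wells and no useful spectral gap. A path could accept a large cost at early times in order to reach a well that pays off much later. The key estimate, Proposition \ref{prop:energy}, rules this out: uniformly in the horizon $t$, the cost paid before time $s$ is $O(s^{1-\kappa})$. It follows from a differential inequality for the free energy, and no eigenfunction is needed.

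Section \ref{sec:sphere} proves this estimate and uses it to decouple radius and direction. Section \ref{sec:tools} collects tools on branching. Sections \ref{sec:upper} and \ref{sec:ext} prove Theorem \ref{thm:main}(i) and Theorem \ref{thm:ext}. Section \ref{sec:smooth} treats smooth rates, Section \ref{sec:rough} the range $\gamma\le2/3$, and Section \ref{sec:conv} the question of convergence.

\subsection{Open questions and remarks}

\begin{enumerate}
\item The centering \eqref{eq:m} extends the one in \eqref{eq:BGP}. A rate as in \cite{BGP} lies between two H\"older rates with the same $\alpha$ and $\beta$, and $H$ is monotone in $b$. Comparing \eqref{eq:BGP} with Theorem \ref{thm:main}(i) for these two rates gives $H(t)\asymp t^{-1/(2+\alpha)}\exp(-\vartheta_1t^{(2-\alpha)/(2+\alpha)})$.
\item For $d=2$ and a smooth single peak, Theorem \ref{thm:smooth} gives the correction $-\frac1{\sqrt2}(1+\frac1\alpha)\log t$ predicted in \cite{BGP} for $\alpha>2$. For $b(\theta)=1-\beta\theta^2+o(\theta^2)$ it gives $-\big(\frac3{2\sqrt2}+\frac{\sqrt{1+4\beta}-1}{4\sqrt2}\big)\log t$. The conjecture in \cite{BGP} has $8\beta$ in place of $4\beta$, because it uses $y/s$ instead of $y/(\sqrt2s)$ for the angle.
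\item For $\gamma\le2/3$ we show that \eqref{eq:m} fails at order $1$, but we do not find a centering that replaces it. We do not treat rates that are merely continuous. It would also be interesting to know whether $\sigma_t$ converges for every real analytic $b$.
\end{enumerate}

\subsection{Notation}

The constants $C,c>0$ may change from line to line. They depend on $b$, $d$ and the exponents that have been fixed, and other dependencies are shown as subscripts. We write $f\asymp g$ if $cg\le f\le Cg$, and $\nu[G]$ for the integral of $G$ under a measure $\nu$. Under $\P_{s,x}$, both the branching process and a Brownian motion $B=R\theta$ start from $x$ at time $s$. Their filtrations are denoted by $(\cF_t)$. We abbreviate $\int w(u)V(\omega_u)du$ to $\int wV(\omega)$, and $\int V(B_u)du$ to $\int V(B)$. Assumption (A) is in force throughout.

\section{Spherical Brownian motion weighted by an integral}\label{sec:sphere}

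By reversibility, $\omega$ is Markov in both time directions, and $\omega_s$ has law $\sigma$ for every $s$. For a nondecreasing $w\colon(0,\infty)\to[0,1]$, define $H^w$ and $\bQ^w_t$ by putting $wV$ in place of $V$, and let
\[
\Phi^w(s,\theta)=-\log\bE\big[e^{-\int_0^swV(\omega)}\,\big|\,\omega_s=\theta\big].
\]
Constants do not depend on $w$. We drop the superscript when $w\equiv1$.

\subsection{The cost of the early part of the path}

\begin{lem}\label{lem:basic}
For $0<s\le t$ and $\theta\in\Sp$,
\[
\Phi^w(s,\theta)\le s\,w(s)V(\theta)+Cs^{1-\kappa},\qquad L(t)\le Ct^{1-\kappa},\qquad 0\le L(t)-L(s)\le C(t-s)t^{-\kappa}.
\]
\end{lem}

\begin{proof}
The first two bounds are trivial for times at most $1$. Let $s\geq1$, $s_j=2^{-j}s$ and $\delta_j=s_j^{\kappa/2-1}$, so that $\delta_j^\gamma=s_j^{-\kappa}$. From time $s_j$ down to $s_{j+1}$, the process $\omega$ is a spherical Brownian motion run for a time $1/(2s_j)$. If it starts within $\delta_j$ of $\theta$, then it stays within $2\delta_j$ and ends within $\delta_j$ with probability at least $e^{-C/(s_j\delta_j^2)}=e^{-Cs_j^{1-\kappa}}$. Impose this for all $j$ with $s_j\ge1$. The resulting event has probability at least $e^{-Cs^{1-\kappa}}$, and on it $\int_0^swV(\omega)\le sw(s)V(\theta)+Cs^{1-\kappa}$. This is the first bound. The second follows by integrating over the $\theta$ within $t^{\kappa/2-1}$ of a zero of $V$.

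By stationarity of $\Theta$ and a change of variables,
\[
H(t)=\bE\exp\Big(-t^2\int_0^\infty\frac{2V(\Theta_a)}{(1+2ta)^2}\,da\Big).
\]
The integral decreases with $t$, so Jensen's inequality gives $H(t)\ge H(s)^{t^2/s^2}$. Hence $L(t)-L(s)\le(1-s^2/t^2)L(t)$, and the third bound follows.
\end{proof}

\begin{prop}\label{prop:energy}
\begin{enumerate}
\item For $0<s\le t$, we have $\bQ^w_t\big[\int_0^swV(\omega)\big]\le Cs^{1-\kappa}$.
\item For $s,t\ge1$, $z>0$ and any event $E$ determined by $\omega|_{(0,s]}$,
\[
\bQ_t(E)\le C\big(s^{1-\kappa}/z+s^{d-1}e^z\,\bP(E)\big).
\]
\item The family $(\bQ_t)_{t\ge1}$ is tight. Under any limit point as $t\to\infty$, $V(\omega_\infty)=0$ a.s.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $\varphi(s)=\bQ^w_t[\Phi^w(s,\omega_s)]$ and $e(s)=\bQ^w_t[w(s)V(\omega_s)]$. Let $r<s\le t$. Under $\bQ^w_t$ and given $\omega_s$, the path on $[r,s]$ has density
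\[
\exp\Big(\Phi^w(s,\omega_s)-\Phi^w(r,\omega_r)-\int_r^swV(\omega)\Big)
\]
with respect to its conditional law under $\bP$. Relative entropy is nonnegative, so $\varphi(s)-\varphi(r)\ge\int_r^se$. Lemma \ref{lem:basic} gives $e(s)\ge\varphi(s)/s-Cs^{-\kappa}$. Therefore $d(\varphi(s)/s)\ge-Cs^{-1-\kappa}ds$, and
\[
\varphi(s)/s\le\varphi(t)/t+Cs^{-\kappa}.
\]
The density of $\omega_t$ is $e^{-\Phi^w(t,\cdot)}/H^w(t)$, so nonnegativity of entropy also gives $\varphi(t)\le-\log H^w(t)\le L(t)$. We conclude that $\int_0^se\le\varphi(s)\le Cs^{1-\kappa}$.

(ii) Suppose $s+1\le t$. The heat kernel on $\Sp$ at time $1/(2s(s+1))$ is at most $Cs^{d-1}$. Hence $\bQ_t(E\mid\omega_{s+1})\le Cs^{d-1}e^{\Phi(s+1,\omega_{s+1})}\bP(E)$. By Markov's inequality, $\Phi(s+1,\omega_{s+1})>z$ has probability at most $Cs^{1-\kappa}/z$. If $s+1>t$, use instead $\bQ_t(E)\le e^{L(t)}\bP(E)$ and $L(t)\le Cs^{1-\kappa}$.

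(iii) By (ii), the restrictions of the $\bQ_t$ to $(0,s]$ are uniformly absolutely continuous with respect to $\bP$, hence tight. Let $E_j$ be the event that $\omega$ oscillates by more than $2^{-j\kappa/4}$ on $[2^{j-1},2^j]$. Then $\bP(E_j)\le C\exp(-c2^{j(1-\kappa/2)})$, and (ii) with $z=\frac c22^{j(1-\kappa/2)}$ gives $\bQ_t(E_j)\le C2^{-j\kappa/2}$. This is summable, which gives tightness up to time $\infty$. Finally, (i) with $w\equiv1$ passes to the limit. Divide it by $s$ and let $s\to\infty$.
\end{proof}

\begin{lem}\label{lem:expmom}
Let $\eta\in(0,1)$, $a\ge1$, $v(s)=1\wedge(a/s)^\eta$ and $J=\int_0^tv(s)s^{-\kappa}ds$. Then
\[
\log\bQ_t\big[e^{\int_0^tvV(\omega)}\big]\le C(1+J)(1+\log a).
\]
Here $J\le Ca^{1-\kappa}$ if $\eta>1-\kappa$, and $J\le Ca^\eta t^{1-\kappa-\eta}$ if $\eta<1-\kappa$.
\end{lem}

\begin{proof}
The functions $w_\eps=1-(1-\eps)v$, $\eps\in[0,1]$, are nondecreasing. The left-hand side equals
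\[
\log H^{w_0}(t)-\log H^{w_1}(t)=\int_0^1\bQ_t^{w_\eps}\Big[\int_0^tvV(\omega)\Big]d\eps .
\]
Since $v$ is nonincreasing, Proposition \ref{prop:energy}(i) and an integration by parts give $\bQ_t^{w_\eps}[\int_0^tvw_\eps V(\omega)]\le CJ$. Now $w_\eps\ge\eps$ everywhere, and $w_\eps\ge1-2^{-\eta}$ on $[2a,\infty)$. So the integrand is at most $\min(CJ/\eps,\,2a+CJ)$. Split the integral at $\eps=1/a$.
\end{proof}

\subsection{Changing the radial path}\label{sec:change}

For a continuous $r\colon(0,t]\to(0,\infty)$, define the increasing function $\tau=\tau_r$ by
\[
\frac1{2\tau(s)}=\frac1{2t}+\int_s^t\frac{du}{r(u)^2}.
\]
Let $w_r=(\tau^{-1})'$, that is $w_r(u)=r(\tau^{-1}(u))^2/(2u^2)$, with $w_r=0$ outside the range of $\tau$.

By the skew-product decomposition \cite[Ch.~V]{RY}, Brownian motion from the origin can be written on $(0,t]$ as $B_s=R_s\,\omega_{\tau_R(s)}$, where $\omega|_{(0,t]}$ has law $\bP$ and is independent of $R$. This stays true under any \emph{radial tilt}, meaning a probability whose density with respect to $\P$ is a function of $R|_{[0,t]}$. Thus
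\begin{equation}\label{eq:skew}
\int_0^tV(B)=\int_0^tw_RV(\omega),\qquad \E\big[e^{-\int_0^tV(B)}\,\big|\,R\big]=F_t(R),\quad\text{where }F_t(r):=\bE\big[e^{-\int_0^tw_rV(\omega)}\big].
\end{equation}
For a process started at time $s$ from $x$, the same holds on $[s,t]$ conditionally on $\omega_{\tau(s)}=x/|x|$.

Given $\eta\in(0,1)$ and $a\ge1$, call $r$ \emph{$a$-regular} if $|r(s)-\sqrt2s|\le a^\eta s^{1-\eta}$ for all $s\in[a,t]$. For $s/a$ large we then have $r(s)^{-2}=(2s^2)^{-1}(1+O((a/s)^\eta))$. Integrating and using $\tau'=2\tau^2/r^2$, we find a constant $C_0$ such that, for $s\in[C_0a,t]$,
\begin{equation}\label{eq:tau}
s/2\le\tau(s)\le2s,\qquad|\tau'(s)-1|\le(C_0a/s)^\eta,\qquad|w_r(s)-1|\le(C_0a/s)^\eta.
\end{equation}
Since $w_r\ge0$, it follows that $1-w_r(s)\le1\wedge(C_0a/s)^\eta$ on $(0,t]$. Lemma \ref{lem:expmom} gives the following.

\begin{cor}\label{cor:F}
Let $1-\kappa<\nu<\eta<1$. If $r$ is $a$-regular, then
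\[
F_t(r)\le H(t)e^{Ca^\nu}\qquad\text{and}\qquad\bQ_t\big[e^{2\int_0^t(1-w_r)V(\omega)}\big]\le C_a.
\]
\end{cor}

\begin{lem}\label{lem:cont}
Let $\eta>1-\kappa$, $t_n\to\infty$ and $\bQ_{t_n}\Rightarrow\bQ$. Let $w_n\ge0$ satisfy $|w_n(u)-1|\le(a/u)^\eta$ on $[a,t_n]$, and suppose that $w_n\to w$ in $L^1(0,S)$ for every $S$. Then
\[
H(t_n)^{-1}e^{-\int_0^{t_n}w_nV(\omega)}\,\bP\ \Longrightarrow\ e^{\int_0^\infty(1-w)V(\omega)}\,\bQ ,
\]
and the last integral converges absolutely $\bQ$-a.s.
\end{lem}

\begin{proof}
The left-hand side has density $\exp\int_0^{t_n}(1-w_n)V(\omega)$ with respect to $\bQ_{t_n}$. These densities are bounded in $L^2(\bQ_{t_n})$ by Lemma \ref{lem:expmom}. For $S\ge a$, Proposition \ref{prop:energy}(i) gives $\bQ_{t_n}[\int_S^{t_n}|1-w_n|V(\omega)]\le C_aS^{1-\kappa-\eta}$, and the same bound holds in the limit. Finally, $\int_0^S(1-w_n)V(\omega)$ converges, uniformly in $\omega$, to a bounded continuous functional.
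\end{proof}

If $a$-regular paths $r_n$ on $(0,t_n]$ converge locally uniformly to $r>0$, then $\tau_{r_n}\to\tau_r$, where $\tau_r$ is defined with $t=\infty$. Also $w_{r_n}\to w_r$ in each $L^1(0,S)$, by Scheff\'e's lemma. So Lemma \ref{lem:cont} applies to these weights.

The last lemma of this section will control the descendants of a given particle, without any pointwise estimate on a kernel.

\begin{lem}\label{lem:mart}
Let $\P^\circ$ be a radial tilt on $[0,t]$ under which $R$ is $a$-regular, and let $\Q=H(t)^{-1}e^{-\int_0^tV(\omega)}\P^\circ$. Let $(D_s)$ be a nonnegative right-continuous $\P^\circ$-martingale in the filtration of $B$, with mean at most $1$. For $\nu\in(1-\kappa,1]$ and $S\ge1$,
\[
\Q\Big(\exists s\le t:\ \log D_s+\int_0^sV(B)>(s\vee S)^\nu\Big)\le C_aS^{1-\kappa-\nu}.
\]
\end{lem}

\begin{proof}
We may take $S$ large in terms of $a$. Under $\Q$, the processes $R$ and $\omega$ are independent, and $\omega|_{(0,t]}$ has law $\bQ_t$. The event $E=\{\sup_{s\le S\wedge t}\log D_s>S^\nu/4\}$ satisfies $\P^\circ(E)\le e^{-S^\nu/4}$ by Doob's inequality. Given $R$, it is determined by $\omega|_{(0,2S\wedge t]}$, by \eqref{eq:tau}. Apply Proposition \ref{prop:energy}(ii) with $z=S^\nu/8$ and integrate over $R$. This gives $\Q(E)\le CS^{1-\kappa-\nu}$.

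Also $\int_0^{S\wedge t}V(B)\le C_a+2\int_0^{2S\wedge t}V(\omega)$. By Proposition \ref{prop:energy}(i), this exceeds $S^\nu/4$ with probability at most $CS^{1-\kappa-\nu}$. Outside these two events, the quantity in the statement is at most $S^\nu/2$ for all $s\le S\wedge t$. Take a union bound over $S,2S,4S,\dots$.
\end{proof}

\section{Many-to-one lemma and amplification}\label{sec:tools}

For a nonnegative path functional $G$, the many-to-one lemma reads
\[
\E_{s,x}\sum_{u\in\cN(t)}G(X_u)=\E_{s,x}\big[e^{\int_s^tb(B)}G(B)\big].
\]
We also use the spine decomposition. Weight the process by $\sum_uG(X_u)$ and pick a particle with probability proportional to $G(X_u)$. Its path has the unnormalised law $e^{\int b(B)}G(B)\,\P$. Given this path, independent copies of the branching process are born along it at rate $2b(B_r)$. See \cite{HaHa} for both facts.

\begin{lem}\label{lem:ampl}
There is $c>0$ such that, for each $\delta>0$, all large integers $n$ (depending on $\delta$), all $t\ge1$ and all $\rho$,
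\[
\P(M_{t+n+1}<\rho)\le\delta+\exp\big(-c_\delta e^{cn}\,\P(M_t\ge\rho)\big).
\]
\end{lem}

\begin{proof}
A BBM of rate $1/2$, killed outside a ball of large radius $\varrho_0$ around its starting point, is supercritical. With positive probability its population therefore grows at a positive exponential rate \cite{AH}. Let $c$ be smaller than this rate. Let $E$ be the event that, for some $\varrho$, at least $e^{cn}$ particles lie in the ball of radius $\varrho$ around the origin at all large integer times $n$.

The set of $x$ such that $b\ge1/2$ within distance $\varrho_0$ of $x$ contains a translate of an open cone. By the Hewitt--Savage law, a given line of descent lies in this set at infinitely many integer times $n$. At such times $\P(E\mid\cF_n)$ is bounded below by a positive constant. L\'evy's zero--one law gives $\P(E)=1$. So for suitable $\varrho=\varrho(\delta)$ and all large $n$, with probability at least $1-\delta$ there are $e^{cn}$ particles within distance $\varrho$ of the origin at time $n$.

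Let $\phi_s$ be the Gaussian kernel. A union bound at time $1$ gives $\P(M_t\ge\rho)\le e\int\phi_1(z)\P_{0,z}(M_{t-1}\ge\rho)dz$. Following one particle until time $2$ gives $\P_{0,x}(M_{t+1}\ge\rho)\ge\int\phi_2(z-x)\P_{0,z}(M_{t-1}\ge\rho)dz$. Hence $\P_{0,x}(M_{t+1}\ge\rho)\ge c_\varrho\P(M_t\ge\rho)$ for $|x|\le\varrho$. We conclude with the branching property at time $n$.
\end{proof}

\section{Upper bound for the maximum}\label{sec:upper}

In Sections \ref{sec:upper}--\ref{sec:smooth} we assume $\gamma>2/3$, that is $\kappa>1/2$. We fix
\[
1-\kappa<\nu<\eta<\tfrac12,\qquad p=\nu/\eta<1,
\]
and write $\lambda=m(t)/t$, $Y_s=\lambda s-R_s$ and $g_t(s)=(1+s\wedge(t-s))^\eta$. Lemma \ref{lem:basic} shows that
\begin{equation}\label{eq:mreg}
|\lambda-\sqrt2|\le Ct^{-\kappa},\qquad|\lambda s-m(s)|\le C(1+s\wedge(t-s))^{1-\kappa}\quad(1\le s\le t).
\end{equation}
For the second bound, put $\Delta(s)=\sqrt2s-m(s)$, so that $\lambda s-m(s)=\Delta(s)-\frac st\Delta(t)$. Then use $|\Delta(s)|\le Cs^{1-\kappa}$ and, for $s\ge t/2$, $|\Delta(t)-\Delta(s)|\le C(t-s)t^{-\kappa}$.

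We use two classical facts on the three-dimensional Bessel process $U$. First, for any $\eta'<1/2$, a.s.\ $s^{\eta'}\le U_s\le s^{1-\eta'}$ for all large $s$ \cite{DE}. Second, on each half of its time interval, a Bessel bridge of length $t$ with endpoints $O(\sqrt t)$ has a bounded density with respect to the Bessel process started at the adjacent endpoint.

\subsection{A first moment estimate}

Consider the path property
\begin{equation}\label{eq:loc}
g_t(s)\le Y_s\le(s\wedge(t-s))^{1-\eta}\qquad\text{for all }s\in[k,t-k].
\end{equation}

\begin{lem}\label{lem:first}
Let $t,K,A\ge1$ and $z\in\R$. Let $\Lambda$ be the affine function with $\Lambda(0)=K$ and $\Lambda(t)=m(t)+z$. The expected number of $u\in\cN(t)$ with $R_u\le\Lambda+2g_t$ on $[0,t]$ and $R_u(t)\ge\Lambda(t)-A$ is at most
\[
C_A\exp\big(-\sqrt2z+C(K+|z|)^p\big).
\]
If $z=K$ and $A$ are fixed, the expected number of these particles that violate \eqref{eq:loc} tends to $0$ as $t\to\infty$ and then $k\to\infty$.
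\end{lem}

\begin{proof}
Let $\rho\in[\Lambda(t)-A,\Lambda(t)+2]$. By the definition of $m$,
\begin{equation}\label{eq:dens}
e^t\,\P(R_t\in d\rho)\le C\rho^{d-1}t^{-d/2}e^{-\sqrt2(\rho-\sqrt2t)}d\rho\le C_A(1+|z|)^{d-1}e^{-\sqrt2z}\frac t{H(t)}\,d\rho .
\end{equation}
Given $R_t=\rho$, we may write $R_s=|(X_s,\beta^\perp_s)|$ with $X_s=\rho s/t+\beta^1_s$, where $(\beta^1,\beta^\perp)$ is a standard Brownian bridge in $\R\times\R^{d-1}$. The barrier forces $U:=\Lambda+2g_t-X\ge0$. Here $U_0=K+2$ and $U_t\le A+2$.

Let $\P^*$ be the law under which $U$ is a three-dimensional Bessel bridge with these endpoints, independent of $\beta^\perp$. We claim that, for every nonnegative functional $G$ of $(U,\beta^\perp)$,
\begin{equation}\label{eq:ballot}
\E[G\1_{\{U\ge0\}}\mid R_t=\rho]\le\frac{C_AK}t\,\E^*[G^2]^{1/2}.
\end{equation}
Let $\bar U$ be the chord between the endpoints of $U$. By the Cameron--Martin formula and an integration by parts, the law of $U$ has density at most $\exp\big(2\int(U-\bar U)\,d(-g_t')\big)$ with respect to the Brownian bridge with the same endpoints. The measure $d(-g_t')$ is positive because $g_t$ is concave. That bridge stays nonnegative with probability at most $2U_0U_t/t$, and conditionally on this it is the Bessel bridge.

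The Bessel bridge is the norm of the sum of a random affine path in $\R^3$, with endpoints of norm $U_0$ and $U_t$, and a standard bridge $\tilde\beta$. Hence $U-\bar U\le|\tilde\beta|$. As $\eta<1/2$, we have $\int\sqrt{s\wedge(t-s)}\,d(-g_t')\le C$. By Jensen's inequality, $\int|\tilde\beta|\,d(-g_t')$ has all exponential moments bounded uniformly in $t$. The Cauchy--Schwarz inequality now gives \eqref{eq:ballot}.

Under $\P^*$ we have $|\beta^1_s|\le C(K+A)+2g_t(s)+|\tilde\beta_s|$. With \eqref{eq:mreg}, this shows that $R$ is $a$-regular for
\[
a^\eta=C(K+A+|z|+\Xi),\qquad\Xi=\sup_{1\le s\le t}s^{\eta-1}(|\tilde\beta_s|+|\beta^\perp_s|).
\]
The variable $\Xi$ has Gaussian tails, uniformly in $t$. By Corollary \ref{cor:F},
\[
\E^*[F_t(R)^4]^{1/4}\le C_AH(t)e^{C(K+|z|)^p}.
\]
The first claim follows from the many-to-one lemma, \eqref{eq:skew}, \eqref{eq:dens} and \eqref{eq:ballot}.

For the second claim, the same computation shows that it is enough for \eqref{eq:loc} to hold with $\P^*$-probability tending to $1$. Take $\eta'\in(\eta,1/2)$ and write $\delta=s\wedge(t-s)$. With probability tending to $1$, for all $s\in[k,t-k]$ we have $\delta^{\eta'}\le U_s\le\delta^{1-\eta'}$ and $|\beta_s^\perp|^2\le\delta^{1+\eta}$. Then $X_s\ge s$, so $0\le R_s-X_s\le\delta^\eta$. Since $\lambda s-X_s=U_s-K-2g_t(s)$, this implies \eqref{eq:loc} for large $k$.
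\end{proof}

\subsection{The barrier and the localization of extremal particles}

\begin{prop}\label{prop:upper}
For $t$ large and all $K\ge1$, let $f(s)=\lambda s+K+g_t(s)$. Then
\[
\P(\exists s\le t:\ M_s\geq f(s))\le Ce^{-\sqrt2K+CK^p}.
\]
In particular, this bounds $\P(M_t\geq m(t)+K+1)$. Moreover, for each $A$, the probability that some $u\in\cN(t)$ with $R_u(t)\ge m(t)-A$ violates \eqref{eq:loc} tends to $0$ as $t\to\infty$ and then $k\to\infty$.
\end{prop}

\begin{proof}
A crossing before time $1$ has probability at most $Ce^{-cK^2}$. Suppose that the first crossing occurs in $(j-1,j]$, where $j\ge1$ belongs to $\{t,t-1,\dots\}$. The function $f$ is uniformly Lipschitz. So, with conditional probability at least $c$, a descendant of the crossing particle keeps its radius within $1$ of $f$ until time $j$. This particle satisfies $R_u\le f+1$ on $[0,j]$ and $R_u(j)\ge f(j)-1$.

We have $|g_t(s)-g_t(s')|\le|s-s'|^\eta$. Hence $f+1\le\Lambda+2g_j$ on $[0,j]$, where $\Lambda$ is the chord of $f+1$. Lemma \ref{lem:first} applies at time $j$ with $z=f(j)+1-m(j)$. By \eqref{eq:mreg},
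\[
K+\tfrac12g_t(j)-C\le z\le K+Cg_t(j).
\]
Summing over $j$ proves the first claim. The last claim follows from the first, with $K$ large, and the second part of Lemma \ref{lem:first}.
\end{proof}

\section{The extremal process and the lower bound}\label{sec:ext}

Fix a sequence $t=t_n\to\infty$ along which $\bQ_t\Rightarrow\bQ$. Given $\ell$ large, put $T=t-\ell$ and $J=[\ell^\eta,\ell^{1-\eta}]$. Lemma \ref{lem:basic} gives $H(t)/H(T)\to1$. So $\bQ_t$ and $\bQ_T$ are asymptotically equal in total variation, and $\bQ_T\Rightarrow\bQ$. For $s$ larger than a suitable constant, define the tube
\[
\cT_{s,s'}=\{0\le Y_r\le r^{1-\eta}\text{ for all }r\in[s,s']\}.
\]
In the tube $R_r\ge r$. By \eqref{eq:mreg}, paths in $\cT_{s,T}$ are $a$-regular on $(0,T]$, with $a$ depending only on $s$. We write $\cT^*_{s,s'}$ for the tube with $\sqrt2$ in place of $\lambda$.

\subsection{Convergence of first moments}

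Let $q\ge0$ be continuous on $\Sp\times J$ and zero elsewhere, and set
\[
n_t(s,x)=\E_{s,x}\big[e^{\int_s^Tb(B)}\1_{\cT_{s,T}}\,q(\theta_T,Y_T)\big].
\]
On the tube, the law of $R$ has density $(R_T/R_s)^{(d-1)/2}e^{-c_d\int R^{-2}}$ with respect to linear Brownian motion, where $c_d=(d-1)(d-3)/8$ \cite[Ch.~XI]{RY}. Write $y=\lambda s-|x|$. Removing the drift $\lambda$ by Girsanov's theorem, we get
\begin{equation}\label{eq:girs}
n_t(s,x)=e^{(1-\lambda^2/2)(T-s)}\int_Je^{\lambda(y'-y)}\Big(\frac{\lambda T-y'}{|x|}\Big)^{\frac{d-1}2}\mathfrak p_{T-s}(y,y')\,\E^{y\to y'}\big[\1_{\cT_{s,T}}e^{-c_d\int_s^TR^{-2}}\Gamma_t\big]dy'.
\end{equation}
Here $\mathfrak p$ is the heat kernel killed at $0$. Under $\E^{y\to y'}$, the process $Y$ is a three-dimensional Bessel bridge on $[s,T]$. With $\tau=\tau_R$ defined for the horizon $T$,
\[
\Gamma_t=\bE\big[e^{-\int_{\tau(s)}^Tw_RV(\omega)}q(\omega_T,y')\,\big|\,\omega_{\tau(s)}=x/|x|\big].
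\]
Recall that $\mathfrak p_u(y,y')\le\sqrt{2/\pi}\,yy'u^{-3/2}$, with asymptotic equality as $u\to\infty$. Since $m(t)-\sqrt2t=o(\sqrt t)$, we also have
\begin{equation}\label{eq:pref}
e^{(1-\lambda^2/2)t}\sim t^{(4-d)/2}/H(t).
\end{equation}

\begin{lem}\label{lem:limit}
There are finite measures $\fh(s,x;\cdot)$ on $\Sp$ such that, for all $\ell$, $q$, $s$ and almost every $x$,
\[
n_t(s,x)\longrightarrow\int_\Sp\fh(s,x;d\theta)\sqrt{\frac2\pi}\int_Jy'e^{\sqrt2y'}q(\theta,y')\,dy'.
\]
They depend only on $\bQ$, and do so linearly. They are carried by the support of the law of $\omega_\infty$ under $\bQ$, and are nonzero when $0<\sqrt2s-|x|<s^{1-\eta}$.
\end{lem}

\begin{proof}
Assume $0<y^*:=\sqrt2s-|x|<s^{1-\eta}$. If $y^*$ lies outside the closure of this interval, take $\fh=0$.

First consider deterministic radial paths in the tube that converge locally uniformly to $r$. Deleting the potential between $\tau(s)$ and $\tau(s+\eps)$ changes $\Gamma_t$ by a factor in $[1,e^\eps]$. After this deletion, the conditioning amounts to inserting a heat kernel $p_{a}(x/|x|,\omega_{\tau(s+\eps)})$, where $a=\int_s^{s+\eps}R^{-2}$. This kernel is bounded and jointly continuous, so Lemma \ref{lem:cont} applies. Letting $\eps\to0$, we obtain $\Gamma_t/H(T)\to\int q(\theta,y')\Gamma^r(d\theta)$, where
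\[
\int\psi\,d\Gamma^r=\lim_{\eps\to0}\bQ\Big[p_a(x/|x|,\omega_{\tau_r(s+\eps)})\,e^{\int_0^\infty(1-w_r\1_{[\tau_r(s+\eps),\infty)})V(\omega)}\psi(\omega_\infty)\Big].
\]
This is a nonzero finite measure. Taking $\eps=1$ and using Lemma \ref{lem:expmom}, we also see that $\Gamma_t/H(T)$ is bounded, uniformly over paths in the tube.

The Bessel bridge converges in law to the Bessel process started from $y^*$. The convergence holds jointly with the indicator of the tube, because late exits have uniformly small probability and touching the boundary without crossing has probability zero. By \eqref{eq:pref},
\[
e^{(1-\lambda^2/2)(T-s)}(\lambda T-y')^{\frac{d-1}2}\mathfrak p_{T-s}(y,y')\sim2^{\frac{d-1}4}\sqrt{2/\pi}\;y^*y'/H(T).
\]
Skorokhod's representation and dominated convergence in \eqref{eq:girs} give the result, with
\[
\fh(s,x;\cdot)=(\sqrt2/|x|)^{\frac{d-1}2}\,y^*e^{-\sqrt2y^*}\,\E\big[\1_{\cT^*_{s,\infty}}e^{-c_d\int_s^\infty R^{-2}}\,\Gamma^R\big],
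\]
where $\sqrt2r-R_r$ is a Bessel process started from $y^*$ at time $s$.
\end{proof}

For integers $s\ge k$, define
\[
Z^k_s=\sum_{v\in\cN(s)}\1_{\cT^*_{k,s}}(v)\,\fh(s,X_v(s);\cdot),\qquad N=\sum_{u\in\cN(T)}\1_{\cT_{k,T}}(u)\,q(\theta_u(T),Y_u(T)).
\]
Lemma \ref{lem:limit} shows that, almost surely,
\begin{equation}\label{eq:condmean}
\E[N\mid\cF_s]\longrightarrow\int Z^k_s(d\theta)\sqrt{2/\pi}\int_Jye^{\sqrt2y}q(\theta,y)\,dy .
\end{equation}
By the conditional Fatou lemma, $(\int\psi\,dZ^k_s)_s$ is a nonnegative supermartingale for each continuous $\psi\ge0$. Hence $Z^k_s$ converges weakly a.s.\ to a finite measure $Z^k$. These measures increase with $k$, and we set $Z=\lim_kZ^k$. By Proposition \ref{prop:energy}(iii), $Z$ is carried by $\{b=1\}$.

\subsection{Spine estimate}

We need the tail bound \cite[Corollary 10]{ABK12}, in the form used in \cite{BGP}:
\[
\P(M^{1\mathrm d}_\ell\ge m^{1\mathrm d}(\ell)+x)\le C(x\vee1)e^{-\sqrt2x-x_+^2/(4\ell)}.
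\]
Fix $A$. For $\ell$ large and $y\ge0$ it gives
\begin{equation}\label{eq:tail}
\P(M^{1\mathrm d}_\ell\ge\sqrt2\ell+y-A)\le C_A(y+\log\ell)\,\ell^{-3/2}e^{-\sqrt2y-y^2/(4\ell)}.
\end{equation}
Let $\bar q(y)$ be the left-hand side multiplied by $\1_J(y)$. Define $\bar N$ and $\bar n$ as $N$ and $n_t$, with $q=\bar q$. For $v\in\cN(s)$, let $\bar N_v$ be the part of $\bar N$ due to the descendants of $v$.

\begin{lem}\label{lem:spine}
Fix $k$. Then $\limsup_t\E\bar N\le C_k$ uniformly in $\ell$, and
\[
\epsilon(s,\ell):=\limsup_{t}\E\sum_{v\in\cN(s)}\bar N_v(\bar N_v\wedge1)\longrightarrow0\qquad\text{as }s,\ell\to\infty.
\]
\end{lem}

\begin{proof}
Throughout, $t$ is large in terms of $\ell$, and constants do not depend on $\ell$. Let $\bar n^0$ be $\bar n$ with $b$ replaced by $1$ and the same $\lambda$. By \eqref{eq:tail}, both $\sup_ye^{\sqrt2y}\bar q(y)$ and $\int ye^{\sqrt2y}\bar q(y)dy$ are bounded. Thus
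\[
\int\mathfrak p_{T-r}(y,y')e^{\lambda y'}\bar q(y')dy'\le C\min\big(1,\,y(T-r)^{-3/2}\big).
\]
Use this in \eqref{eq:girs}, together with \eqref{eq:pref} and $|1-\lambda^2/2|\le Ct^{-\kappa}$. For $y=\lambda r-|x|$ we get
\begin{equation}\label{eq:n0}
H(t)\bar n^0(r,x)\le Ce^{Cr^{1-\kappa}-y}\quad(k\le r\le T/2),\qquad
\bar n^0(r,x)\le Ce^{C(t-r)^{1-\kappa}-y}\quad(T/2\le r<T).
\end{equation}

The measure $\P^0=H(t)e^T\1_{\cT_{k,T}}\bar q(Y_T)\,\P$ therefore has mass at most $C_k$. Its normalisation $\P^\circ$ is a radial tilt on $[0,T]$. Let $\Q$ be as in Lemma \ref{lem:mart}, with horizon $T$. The law of the spine is $\hat\P=H(t)^{-1}e^{-\int_0^TV(B)}\P^0$. By \eqref{eq:skew}, Corollary \ref{cor:F} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:contig}
\hat\P[G]\le C_k\,\Q[G^2]^{1/2}\qquad\text{for all }G\ge0.
\end{equation}
Taking $G=1$ gives the bound on $\E\bar N$. The spine decomposition and Jensen's inequality give
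\begin{equation}\label{eq:spine}
\E\sum_v\bar N_v(\bar N_v\wedge1)\le\hat\P\Big[\Big(\bar q(Y_T)+2\int_s^T\bar n(r,B_r)\,dr\Big)\wedge1\Big].
\end{equation}

Consider the $\P^\circ$-martingale $D_r=\P^\circ[H(t)^{-1}e^{-\int_0^TV(B)}\mid\cF_r]$. Its mean is at most $C_k$ by Corollary \ref{cor:F}. For $r\ge k$, the Markov property gives
\[
\bar n(r,B_r)=D_r\,e^{\int_0^rV(B)}\,H(t)\,\bar n^0(r,B_r).
\]
For $r\le T/2$, apply Lemma \ref{lem:mart} to $D/C_k$, and use \eqref{eq:contig} and \eqref{eq:n0}. For $r\ge T/2$, simply use $\bar n\le\bar n^0$ and \eqref{eq:n0}. Outside a set of $\hat\P$-measure at most $C_ks^{(1-\kappa-\nu)/2}$, we obtain
\[
\bar n(r,B_r)\le C_k\exp\big(C(r\wedge(t-r))^\nu-Y_r\big)\qquad\text{for all }r\in[s,T).
\]

Finally, take $\eta''\in(\nu,\eta)$, and let $E$ be the event that $Y_r<(r\wedge(t-r))^{\eta''}$ for some $r\in[s,T]$. Corollary \ref{cor:F} and \eqref{eq:girs} bound $\hat\P(E)$ by $C_k$ times the largest probability of $E$ for a Bessel bridge on $[k,T]$ from $y\le k^{1-\eta}$ to $y'\in J$. The first half of the bridge contributes a term that vanishes as $s\to\infty$. For the second half, reverse time. A Bessel process started from $y'\ge\ell^\eta$ stays above $2\ell^{\eta''}$ with probability at least $1-2\ell^{\eta''-\eta}$. With probability tending to $1$ as $\ell\to\infty$, it also exceeds $2u^{\eta''}$ at all times $u\ge\ell$. It then stays above $(u+\ell)^{\eta''}$ at all times $u$. Hence $\limsup_t\hat\P(E)\to0$ as $s,\ell\to\infty$.

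Outside the two exceptional sets, the quantity in \eqref{eq:spine} is at most
\[
Ce^{-\sqrt2\ell^\eta}+C_k\int_{s\wedge\ell}^\infty e^{Cu^\nu-u^{\eta''}}du,
\]
which tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext} and Theorem \ref{thm:main}(i)}

For $\phi\in C_c(\R)$ nonnegative, let $u_\phi(\ell,y)=1-\E\exp\big(-\sum_v\phi(X^{1\mathrm d}_v(\ell)-\sqrt2\ell-y)\big)$, where $X^{1\mathrm d}$ is standard BBM. Arguin, Bovier and Kistler \cite{ABK13} proved that
\begin{equation}\label{eq:ABK}
\lim_{\ell\to\infty}\sqrt{\frac2\pi}\int_0^\infty ye^{\sqrt2y}u_\phi(\ell,y)\,dy=\mathcal C(\phi):=c_\star\int_\R\E\big[1-e^{-\int\phi(x+\cdot)\,d\mathcal D}\big]\sqrt2e^{-\sqrt2x}dx<\infty.
\end{equation}
By \eqref{eq:tail}, the limit is unchanged if the integral is restricted to $J$.

\emph{Step 1: the Laplace functional.} Let $f\in C_c(\Sp\times\R)$ be nonnegative and vanish on $\Sp\times(-\infty,-A]$. Take $q(\theta,y)=u_{f(\theta,\cdot)}(\ell,y)\1_J(y)$, so that $q\le\bar q$. Let $\ell\ge k$. Property \eqref{eq:loc} implies $\cT_{k,T}$ and $Y_T\in J$. By Proposition \ref{prop:upper}, we may therefore keep in $\int f\,d\mathcal E_t$ only the descendants of the $u\in\cN(T)$ having these two properties. In the limit $t\to\infty$, this changes the Laplace functional by at most some $\delta(k)$, with $\delta(k)\to0$.

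Let such a particle be at $x$, with $y=\lambda T-|x|$. Couple its descendants with a BBM of rate $1$ by thinning. The two processes differ before time $t$ with probability at most $C_\ell V(x)+o(1)$. Moreover $|x+z|=|x|+z\cdot x/|x|+o(1)$ for bounded $z$, and $m(t)=\lambda T+\sqrt2\ell+o(1)$. Hence, uniformly,
\[
\big|1-\E_{T,x}\big[e^{-\int fd\mathcal E_t}\big]-q(x/|x|,y)\big|\le C_\ell V(x)+o(1).
\]
The sum of these errors over the particles tends to $0$ in probability. Indeed, apply \eqref{eq:condmean} to the functions $\1_J(y)$ and $V(\theta)\1_J(y)$, and recall that $Z^k_s$ is carried by $\{V=0\}$.

Next, $|\prod(1-q)-e^{-N}|\le N\sup\bar q$. Given $\cF_s$, the contributions $N_v$ of the particles $v\in\cN(s)$ are independent. Using $0\le e^{-x}-1+x\le x(x\wedge1)$ and Jensen's inequality, we get
\[
\big|\E[e^{-N}\mid\cF_s]-e^{-\E[N\mid\cF_s]}\big|\le\sum_v\E[N_v(N_v\wedge1)\mid\cF_s].
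\]
Combining these bounds with \eqref{eq:condmean} and Lemma \ref{lem:spine},
\[
\limsup_t\Big|\E e^{-\int fd\mathcal E_t}-\E\exp\Big(-\int Z^k_s(d\theta)\sqrt{\tfrac2\pi}\int_Jye^{\sqrt2y}q(\theta,y)dy\Big)\Big|\le\delta(k)+C_k\sup\bar q+\epsilon(s,\ell).
\]
Let $\ell$, then $s$, then $k$ tend to infinity. The inner integral is bounded by \eqref{eq:tail}, and $\theta\mapsto\mathcal C(f(\theta,\cdot))$ is continuous. So \eqref{eq:ABK} gives
\begin{equation}\label{eq:laplace}
\E\big[e^{-\int fd\mathcal E_t}\big]\longrightarrow\E\Big[\exp\Big(-\int\mathcal C(f(\theta,\cdot))\,Z(d\theta)\Big)\Big].
\end{equation}

\emph{Step 2: finiteness.} Take $f(\theta,x)=\phi(x-K)$ with $\phi\ne0$ fixed, and note that $\mathcal C(\phi(\cdot-K))=e^{-\sqrt2K}\mathcal C(\phi)$. Comparing \eqref{eq:laplace} with Proposition \ref{prop:upper} gives
\begin{equation}\label{eq:Ztail}
\P(Z(\Sp)>x)\le x^{-1+o(1)}\qquad(x\to\infty).
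\end{equation}
In particular $Z$ is finite, and \eqref{eq:laplace} is the asserted convergence of $\mathcal E_t$. Together with Proposition \ref{prop:upper}, it gives the convergence of the distribution function of $M_t-m(t)$.

\emph{Step 3: positivity.} Take $f(\theta,x)=\phi(x)$ and fix $k$. We have $\E Z^k_k(\Sp)>0$. So Fatou's lemma gives $\liminf_t\E N\ge c>0$, uniformly in large $\ell$. Choose $s_1$ such that $\epsilon(s_1,\ell)\le c/2$ for large $\ell$. Then
\[
\liminf_t\E\big[\#\cN(s_1)\,(1-e^{-N})\big]\ge\liminf_t\E\sum_{v\in\cN(s_1)}(1-e^{-N_v})\ge c/2.
\]
By the Cauchy--Schwarz inequality, $\liminf_t\E[1-e^{-N}]$ is bounded below, uniformly in large $\ell$. Passing to the limit as in Step 1, we get $\P(Z^k\ne0)>0$.

By Proposition \ref{prop:energy}(iii), every sequence tending to infinity has a subsequence to which the above applies. Hence $\liminf_{t\to\infty}\P(M_t\ge m(t))>0$ along all real $t$. Lemma \ref{lem:ampl} now shows that for each $\delta$ there is $n$ such that $\P(M_{t+n+1}<m(t))\le2\delta$ for large $t$. Since $m(t+n+1)-m(t)\le C_n$, this is the lower half of Theorem \ref{thm:main}(i). The upper half is Proposition \ref{prop:upper}. Tightness in turn forces $Z(\Sp)>0$ a.s. \qed

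\section{Smooth rates}\label{sec:smooth}

In this section the second derivatives of $V$ are $\eps$-H\"older, with $\eps\in(0,1]$, and we take $\gamma=1$.

\subsection{Passing to Euclidean coordinates}

Let $\tilde\P$ be the law of $B_s=\sqrt2s\,\mathbf e+W_s$, where $\mathbf e$ has law $\sigma$ and $W$ is an independent Brownian motion. On each $[0,t]$ it is a radial tilt. Under it, $R$ is $a$-regular with $a^\eta=1\vee\sup_{s\ge1}s^{\eta-1}|W_s|$. Below, $G$ denotes a bounded continuous function of the path on a bounded time interval.

Suppose $\bQ_{t_n}\Rightarrow\bQ$. Lemma \ref{lem:cont}, with domination provided by Corollary \ref{cor:F}, gives
\begin{equation}\label{eq:Psi}
\frac{\tilde\E\big[G(B)e^{-\int_0^{t_n}V(B)}\big]}{H(t_n)}\longrightarrow\Psi(\bQ)[G]:=\tilde\E\,\bQ\Big[G(R\cdot\omega\circ\tau_R)\,e^{\int_0^\infty(1-w_R)V(\omega)}\Big].
\end{equation}
The measure $\Psi(\bQ)$ is finite, nonzero and linear in $\bQ$. The map $\Psi$ is injective, also on positive multiples and sums of limit points. Indeed, $(R,\omega)$ can be read from the path $R\cdot\omega\circ\tau_R$, and the weight is a.s.\ positive and finite.

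\begin{prop}\label{prop:smooth}
There are nonzero finite measures $\Pi_\theta$ on paths, indexed by $\theta\in\{V=0\}$, under which $B_s/|B_s|\to\theta$, with the following property. If $t_n\to\infty$ and $\sigma_{t_n}\Rightarrow\varsigma$, then
\[
I(t_n)^{-1}\,\tilde\E\big[G(B)e^{-\int_0^{t_n}V(B)}\big]\longrightarrow\int\Pi_\theta[G]\,\varsigma(d\theta),
\]
and the limit is finite.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Every sequence has a subsequence along which both $\sigma_t$ and $\bQ_t$ converge. Along it, \eqref{eq:Psi} and Proposition \ref{prop:smooth} show that $H/I$ tends to some $c\in(0,\infty)$, and
\begin{equation}\label{eq:link}
c\,\Psi(\bQ)=\int\Pi_\theta\,\varsigma(d\theta).
\end{equation}
Hence $H\asymp I$. By injectivity, $\varsigma$ determines both $c$ and $\bQ$.
\end{proof}

\subsection{A Gaussian computation}

Put $\xi_s=W_s/(\sqrt2s)$, which is a Brownian motion read at time $1/(2s)$. Let $\bar\xi$ be its average over $[1,t]$, and let $\zeta=\xi-\bar\xi$. For a symmetric matrix $A\ge0$, write $A[z]=z\cdot Az$, and define $\mu(A)$ by the formula for $\mu$.

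\begin{lem}\label{lem:gauss}
Uniformly over bounded $A\ge0$, the quantity $\E\exp(-\frac12\int_1^tA[\zeta_s]ds)$ is at most $Ct^{-\mu(A)}$, and is asymptotic to $\det(\mathrm{Id}+2A)^{1/4}t^{-\mu(A)}$ as $t\to\infty$. If $A_t\to A$, then under the probability tilted by $\exp(-\frac12\int_1^tA_t[\zeta_s]ds)$, the process $(s\zeta_s)$ converges in law, locally uniformly, to a centred Gaussian process $(s\zeta^A_s)$ whose law depends only on $A$.
\end{lem}

\begin{proof}
By diagonalisation it suffices to treat one coordinate, with eigenvalue $h>0$. The case $h=0$ is trivial. Let $D=\sqrt{1+2h}$. Define $y=1$ on $(0,1]$, and
\[
y(s)=\frac{(D+1)s^{(D-1)/2}+(D-1)s^{-(D+1)/2}}{2D}\qquad(s\ge1).
\]
Then $(2s^2y')'=hy$ on $[1,\infty)$, and $y'(1)=0$. The function $u(s,x)=y^{-1/2}\exp(-s^2y'x^2/y)$ solves $\partial_su=\frac1{4s^2}\partial_x^2u-\frac h2x^2u$ with $u(1,\cdot)=1$. Let $\chi_s=x+\xi_s-\xi_t$. The Feynman--Kac formula gives $u(t,x)=\E\exp(-\frac h2\int_1^t\chi^2)$.

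Now $\int_1^t\chi^2=\int_1^t\zeta^2+(t-1)\bar\chi^2$, where $\bar\chi$ is the average of $\chi$. Integrating over $x\in\R$ and using $2t^2y'(t)=h\int_1^ty$, we find
\[
\E\,e^{-\frac h2\int_1^t\zeta^2}=\Big(\frac1{t-1}\int_1^ty\Big)^{-1/2}=\Big(\frac{D(t-1)}{t^{(D+1)/2}-t^{(1-D)/2}}\Big)^{1/2}.
\]
This proves the first two claims.

Give $x$ the Lebesgue measure, weight by $e^{-\frac h2\int_1^t\chi^2}$ and normalise. Then $\zeta=\chi-\bar\chi$ has the tilted law. The variable $\chi_t$ is centred Gaussian with variance $y(t)/(h\int_1^ty)\le C/(ht)$. Doob's transform by $u$ gives
\[
\chi_s=\frac{y(s)}{y(t)}\chi_t+y(s)\int_s^t\frac{d\tilde W_r}{\sqrt2\,r\,y(r)}
\]
for an independent Brownian motion $\tilde W$. Since $1-1/y(t)\le1\wedge(h\log t)$, the first term contributes to $\zeta_s$ a variable of variance $O(t^{-1}\log t)$. The second term has variance at most $1/(2s)$, so its average over $[1,t]$ tends to $0$. Hence $\zeta_s$ converges to $y(s)\int_s^\infty d\tilde W_r/(\sqrt2ry(r))$, whose covariance is continuous in $h\ge0$. Tightness holds because the tilt decreases the covariance.
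\end{proof}

We will use Anderson's inequality \cite{And}: a tilt of this kind increases the probability of every symmetric convex set.

\subsection{Proof of Proposition \ref{prop:smooth}}

Since $V\ge0$ is $C^2$, we have $|\nabla V|^2\le CV$ near $\Sp$, so $\sqrt V$ is Lipschitz there. Expanding $V(\theta+z)+V(\theta-z)\ge0$ with $|z|$ of order $V(\theta)^{1/3}$ gives $\|\nabla^2V(\theta)-A(\theta)\|\le CV(\theta)^{\eps/3}$. Also $I(t)\ge t^{-C}$ for large $t$.

\emph{Step 1: centring at the centroid.} Let $E_t$ be the event that $|\bar\xi|$ and $\sup_{[t/2,t]}|\zeta|$ are at most $t^{-1/2}\log t$. Its complement has probability $o(I(t))$. On $E_t$ and given $\xi$, change variables from $\mathbf e$ to $\theta$, where $\mathbf e+\bar\xi=\varrho\theta$ with $\theta\in\Sp$ and $\varrho>0$. Both $\varrho$ and the Jacobian are $1+O(|\bar\xi|)$. Hence
\[
\tilde\E\big[G(B)e^{-\int_0^tV(B)}\big]=\int\sigma(d\theta)\,\E\Big[\1_{E_t}(1+o(1))\,G\big((\sqrt2s(\varrho\theta+\zeta_s))_s\big)\,e^{-\int_0^tV(\theta+\zeta_s/\varrho)ds}\Big]+o(I(t)).
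\]
Let $\Sp_t=\{V\le t^{-1}\log^3t\}$. If $\theta\notin\Sp_t$, then on $E_t$ we have $V(\theta+\zeta_s/\varrho)\ge V(\theta)/4$ for $s\in[t/2,t]$. So these $\theta$ contribute $o(I(t))$. Also $\sigma_t(\Sp_t)\to1$. For $\theta\in\Sp_t$, let $K_t(\theta)$ be the inner expectation multiplied by $e^{tV(\theta)}t^{\mu(\theta)}$. It remains to show that $K_t$ is uniformly bounded, and that $K_t(\theta_t)\to\Pi_\theta[G]$ whenever $\theta_t\in\Sp_t$ tends to $\theta$.

\emph{Step 2: domination.} Let $\theta\in\Sp_t$, $A=A(\theta)$ and $\delta=\eps/20$. Let $S^*$ be the smallest power of $2$, larger than a suitable constant $S_0$, such that
\[
|\zeta_s|\le(s\vee S^*)^\delta s^{-1/2}\qquad\text{for all }s\in[1,t].
\]
The event $\{S^*\le S\}$ is symmetric and convex, and $\P(S^*>S)\le Ce^{-cS^{2\delta}}$. On $E_t$ and for $s\in[S^*,t]$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
V(\theta+\zeta_s/\varrho)=V(\theta)+\nabla V(\theta)\cdot\zeta_s/\varrho+\tfrac12A[\zeta_s]+O(s^{-1-\delta}).
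\end{equation}
On $\{S^*=S\}$, put $S'=S\wedge t$. Because $\int_1^t\zeta=0$, we have $|\int_{S'}^t\zeta|\le2S^\delta\sqrt{S'}$. Using $V\ge0$ on $[0,S']$ and $|\nabla V(\theta)|^2\le Ct^{-1}\log^3t$, we get
\[
\int_0^tV(\theta+\zeta_s/\varrho)ds\ge tV(\theta)+\tfrac12\int_{S'}^tA[\zeta_s]ds-CS^\delta\log^3S .
\]
Recentring $\zeta$ by its average over $[S',t]$ decreases the last integral. So Brownian scaling and Lemma \ref{lem:gauss} give $\E\exp(-\frac12\int_{S'}^tA[\zeta])\le C(t/S')^{-\mu(\theta)}$. Apply Anderson's inequality under the corresponding tilt. The event $\{S^*=S\}$ then contributes to $K_t(\theta)$ at most
\[
CS^C\exp\big(CS^\delta\log^3S-cS^{2\delta}\big).
\]
This is summable over powers of $2$, uniformly in $t$ and $\theta\in\Sp_t$.

\emph{Step 3: the limit.} Let $\theta_t\in\Sp_t$ tend to $\theta$, and set
\[
\mathcal R_t=\int_0^tV(\theta_t+\zeta_s/\varrho)ds-tV(\theta_t)-\tfrac12\int_1^tA(\theta_t)[\zeta_s]ds .
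\]
On $E_t\cap\{S^*\le S\}$, use \eqref{eq:taylor} and $\int_1^t\zeta=0$ again. We find that $|\mathcal R_t|\le C_S$, and that for each fixed $U\ge S$,
\[
\mathcal R_t=\int_0^U\Big(V(\theta_t+\zeta_s/\varrho)-\tfrac12A(\theta_t)[\zeta_s]\1_{s\ge1}\Big)ds+O(U^{-\delta})+o(1).
\]
Under the tilt by $A(\theta_t)$, Anderson's inequality shows that $E_t$ has probability tending to $1$, and that $S^*$ is tight. Lemma \ref{lem:gauss} and Step 2 now give $K_t(\theta_t)\to\Pi_\theta[G]$, where, with $A=A(\theta)$,
\[
\Pi_\theta[G]=\det(\mathrm{Id}+2A)^{1/4}\,\E\Big[G\big((\sqrt2s(\theta+\zeta^A_s))_s\big)\,e^{-\int_0^\infty(V(\theta+\zeta^A_s)-\frac12A[\zeta^A_s]\1_{s\ge1})ds}\Big].
\]
Almost surely $|\zeta^A_s|\le s^{\delta-1/2}$ for large $s$. So the integral in the exponent converges, $\Pi_\theta\ne0$, and the direction of the path tends to $\theta$. \qed

\section{Rough rates}\label{sec:rough}

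We now assume $\gamma\le2/3$, that is $\kappa\le1/2$. Note that $1-2\kappa=(2-3\gamma)/(2+\gamma)$. Let $\eps\in(0,\kappa/2)$.

\subsection{Upper bound in Theorem \ref{thm:main}(ii)}

Put $a_0=t^{1-2\kappa+\eps}$, and choose $\eta<1/2$ with $\kappa(1-2\eta)<\eps(1-\eta)$. Then
\[
t^{\eta-\kappa}=o(a_0^\eta),\qquad t^{1-\kappa-\eta}\log t=o(a_0^{1-\eta}).
\]
Condition on $R_t=\rho\in[m(t),\sqrt2t+t^{1-\kappa}]$, so that $|\rho/t-\sqrt2|\le Ct^{-\kappa}$. For $a\ge a_0$, the first relation and Gaussian bounds for the bridge show that $R$ fails to be $a$-regular with probability at most $Ce^{-ca}$. If $R$ is $a$-regular with $a_0\le a\le2t$, then Lemma \ref{lem:expmom} and the second relation give $F_t(R)\le H(t)e^{o(a)}$. Summing over dyadic $a$ yields
\[
\E[F_t(R)\mid R_t=\rho]\le H(t)e^{o(a_0)}.
\]
As in \eqref{eq:dens}, the expected number of particles with radius between $m(t)+a_0$ and $\sqrt2t+t^{1-\kappa}$ is thus at most $t^Ce^{-\sqrt2a_0+o(a_0)}$. The expected number beyond $\sqrt2t+t^{1-\kappa}$ tends to $0$ even for $b\equiv1$. \qed

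\subsection{Lower bound in Theorem \ref{thm:main}(ii)}

Now put $\eta=\kappa-\eps$, $\nu=1-\eta$ and $a_0=t^{2\nu-1}=t^{1-2\kappa+2\eps}$. Let $\phi(s)=s^\nu\wedge L(t)$ and $f(s)=\sqrt2s-\phi(s)/\sqrt2$. For large $t$ we have $\phi(t)=L(t)$, so $f(t)=m(t)+O(\log t)$. With $k$ a large constant, define
\[
\cT=\{0\le f(s)-R_s\le s^\nu\text{ for }s\in[k,t],\ f(t)-R_t\le1\}.
\]
Paths in $\cT$ are $a$-regular for a constant $a$.

Compare $R$ with a linear Brownian motion as in \eqref{eq:girs}, and remove the drift $f'$. With $Y=f-R$, the Girsanov exponent is $\int_k^tf'dY-\frac12\int_k^tf'^2$. On $\cT$, an integration by parts bounds the first term in absolute value by $C+\int_k^ts^\nu|d\phi'|\le Ca_0$. Also $\frac12\int_k^tf'^2=t-\phi(t)+O(a_0)$. Since $\nu>1/2$, a Brownian motion $Y$ stays in $[0,s^\nu]$ and ends in $[0,1]$ with probability at least $ct^{-3/2}$. Therefore $\P(\cT)\ge e^{-t+\phi(t)-Ca_0}$.

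On the other hand, $\E e^{\sqrt2|W_u|}\le C(1+u)^Ce^u$. So on $\cT$, for $s\ge k$,
\[
\P(\cT\mid\cF_s)\le\P\big(|W_{t-s}|\ge f(t)-f(s)-1\big)\le t^Ce^{-(t-s)+\phi(t)-\phi(s)}.
\]
For $s<k$, average the bound at time $k$. Altogether, on $\cT$,
\begin{equation}\label{eq:radial}
e^{-s}\,\P(\cT\mid\cF_s)/\P(\cT)\le e^{-\phi(s)+Ca_0}\qquad(0\le s\le t).
\end{equation}

Let $\P^\circ=\P(\cdot\mid\cT)$, let $\Q$ be as in Lemma \ref{lem:mart}, and let $D_s$ be the density of $\Q$ with respect to $\P^\circ$ on $\cF_s$. With $v(u)=1\wedge(C_0a/u)^\eta$, \eqref{eq:tau} gives
\[
\int_0^tV(\omega)=\int_0^t\tau'V(B)\ge\int_0^s(1-v)V(B).
\]
The last expression is $\cF_s$-measurable, so $\log D_s+\int_0^sV(B)\le L(t)+\int_0^tvV(B)$. By \eqref{eq:tau} and Proposition \ref{prop:energy}(i), $\Q[\int_0^tvV(B)]\le Ca_0$. Combine this with Lemma \ref{lem:mart}. With $\Q$-probability at least $1/2$,
\begin{equation}\label{eq:angular}
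\log D_s+\int_0^sV(B)\le\phi(s)+Ca_0\qquad\text{for all }s\le t.
\end{equation}

Let $\chi_s=e^{-\int_0^sb(B)}D_s\,\P(\cT\mid\cF_s)/\P(\cT)$. By \eqref{eq:radial}, we have $\sup_s\chi_s\le e^{Ca_0}$ on the event \eqref{eq:angular}. Let $N$ be the sum of $\chi_t$ evaluated along the trajectories of $\cN(t)$. Then $\E N=1$, the associated spine has law $\Q$, and a subtree born on the spine at time $s$ contributes $\chi_s$ to $N$ on average. The spine decomposition and Jensen's inequality give
\[
\P(M_t\ge f(t)-1)\ge\P(N>0)\ge\Q\Big[\Big(\chi_t+2\int_0^t\chi_s\,ds\Big)^{-1}\Big]\ge e^{-Ca_0}.
\]
Apply Lemma \ref{lem:ampl} with $n$ a large multiple of $a_0$. Since $m$ is Lipschitz on $[1,\infty)$, we get $\P(M_t\ge m(t)-Ca_0)\to1$. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}

Let $d=2$ and $V(\theta)=|\sin(\theta/2)|^\gamma$, where $\theta$ now denotes the angle. Put $\eps_t=\max(\log t,t^{1-2\kappa})$.

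\emph{Step 1: $L(s)\ge cs^{1-\kappa}-C$.} For $\delta\le1$,
\[
\int_{|\theta|\le\delta}u^2\le C\delta^2\int u'^2+C\int_{\delta\le|\theta|\le2\delta}u^2 .
\]
Taking $\delta=s^{\kappa/2-1}$ gives $\int(u'^2/(4s^2)+Vu^2)\ge cs^{-\kappa}\int u^2$ for $s\ge1$. The function $u=e^{-\Phi(s,\cdot)}$ solves $\partial_su=u''/(4s^2)-Vu$. Hence $H(s)\le\|u\|_{L^2(\sigma)}\le e^{C-cs^{1-\kappa}}$.

\emph{Step 2: $F_t(r)$ is nondecreasing in $r$.} Consider the nonnegative even functions on the circle that are nonincreasing on $[0,\pi]$. This class is preserved by the heat semigroup $P_a$ and by multiplication by $e^{-\delta V}$. For $u_1,u_2$ in the class,
\[
\frac d{da}\int u_1P_au_2=-\frac12\int u_1'(P_au_2)'\le0.
\]
So a Riemann-sum approximation of $F_t(r)$ is nonincreasing in each increment of the clock $\int r^{-2}$. The claim follows.

\emph{Step 3: a curved barrier.} Let $\bar r(s)=\sqrt2s+K+s^{\kappa/2}$. For the maximum of planar Brownian motion we have $\P(\sup_{s\le n+1}R_s\ge\rho)\le C(n+1)^Ce^{n-\sqrt2\rho}$. A first moment bound on unit intervals then shows that all particles stay below $\bar r$ forever, with probability tending to $1$ as $K\to\infty$. By Step 2 and Corollary \ref{cor:F} with $\eta=1-\kappa/2$, we have $F_s(R)\le C_KH(s)$ whenever $R\le\bar r$ on $[0,s]$. Let
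\[
f(s)=\sqrt2s-L(s)/\sqrt2+C_1\log(2+s)+K'.
\]
If $C_1$ is large enough, the expected number of particles that stay below $\bar r$ on $[0,n]$ and exceed $f$ during $[n,n+1]$ is at most $C_K(n+1)^{-2}e^{-\sqrt2K'}$. So for suitable $K$ and $K'$, with probability as close to $1$ as we wish, all particles stay below both $\bar r$ and $f$ forever.

\emph{Step 4: the cost of the barrier.} Let $c_0\in(0,1]$. The expected number of particles that stay below both barriers and satisfy $R_u(t)\ge m(t)-c_0\eps_t$ is at most
\begin{equation}\label{eq:cost}
C_{K,K'}\,t\,e^{\sqrt2c_0\eps_t}\sup_{\rho\ge m(t)-\eps_t}\P\big(\beta_s\le f(s)-\rho s/t\text{ for all }s\le t\big),
\end{equation}
where $\beta$ is a standard linear bridge. By Step 1 and Lemma \ref{lem:basic}, there are $\delta\in(0,1/4)$ and $c_1>0$, independent of $K$ and $K'$, such that
\[
f(s)-\rho s/t\le C_{K'}-c_1s^{1-\kappa}\qquad\text{for }s\le\delta t.
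\]
If $\kappa<1/2$, the constraint at time $\delta t$ alone has probability at most $e^{-ct^{1-2\kappa}}$ for large $t$. So \eqref{eq:cost} tends to $0$ if $c_0$ is small.

If $\kappa=1/2$, Lemma \ref{lem:basic} also gives $f(s)-\rho s/t\le C_{K'}\log t+C(t-s)/\sqrt t$ for $s\ge(1-\delta)t$. The two end pieces of the bridge, of length $\delta t$, have a bounded density with respect to two independent Brownian motions. The final piece satisfies its constraint with probability at most $C_{K'}t^{-1/2}\log t$. The initial piece does so with probability at most $C_{K'}t^{-1/2-c_2}$, where $c_2>0$ depends only on $c_1$. This is the classical estimate for square-root boundaries \cite{Uch}. It holds because $e^{-v/2}W_{e^v}$ is a stationary Ornstein--Uhlenbeck process, whose principal Dirichlet eigenvalue on $(-\infty,-c_1/2)$ exceeds its value $1/2$ on $(-\infty,0)$. So \eqref{eq:cost} tends to $0$ if $\sqrt2c_0<c_2$. \qed

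\section{Proofs of Corollary \ref{cor:conv} and Proposition \ref{prop:nonconv}}\label{sec:conv}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
In case (i), $\sigma_t$ converges to the Dirac mass at the maximiser, and Theorem \ref{thm:smooth} applies.

In case (ii), let $\delta_s$ be the distance from $\omega_s$ to the given point. Under $\bQ_t$, $(\delta_s)$ is a one-dimensional continuous strong Markov process. Two copies that are made to coalesce when they meet remain ordered. So, for $s\le t\le t'$, the function $\bQ_t[e^{-\int_t^{t'}V(\omega)}\mid\delta_s]$ is nonincreasing in $\delta_s$. The law of $\delta_s$ under $\bQ_t$ is therefore stochastically nonincreasing in $t\ge s$, and it converges. By symmetry, the law of $\omega_s$ converges. The conditional law of $\omega|_{(0,s]}$ given $\omega_s$ is weakly continuous in $\omega_s$ and does not depend on $t\ge s$. Hence the tight family $(\bQ_t)$ has only one limit point.
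\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonconv}]
Take $V$ smooth on the circle, with values in $[0,1]$, vanishing only at the angles $0$ and $\pi$, and such that for small $\varphi$
\[
V(\varphi)=\exp\big(-|\varphi|^{-2-\sin\log\log(1/|\varphi|)}\big),\qquad V(\pi+\varphi)=\exp(-\varphi^{-2}).
\]
Both expressions are increasing in $|\varphi|$ and flat at $0$. We have $\|\nabla^2V\|\le CV^{1/2}$, so $t^{-\mu}\to1$ uniformly on $\{V\le t^{-1/2}\}$. The rest of the circle contributes at most $e^{-\sqrt t}$ to $I(t)$. The well at $\pi$ contributes a term of order $(\log t)^{-1/2}$. The well at $0$ contributes at least $c(\log t)^{-1/3}$ along one sequence, and at most $C/\log t$ along another. By continuity in $t$, the limit points of $\sigma_t$ include $\delta_0$, $\delta_\pi$ and $\frac12(\delta_0+\delta_\pi)$.

By \eqref{eq:link} and the injectivity of $\Psi$, the third of the corresponding limits $\bQ$ is a strictly convex combination of the first two. The construction of $Z$ is linear in $\bQ$. So, up to positive constant factors, the three random measures are $Z^{(1)}$, $Z^{(2)}$ and $Z^{(1)}+Z^{(2)}$. Here $Z^{(1)}$ is carried by the angle $0$ and $Z^{(2)}$ by the angle $\pi$. Let $z_1,z_2>0$ be their masses.

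Suppose that $M_t-a(t)$ converges in law. Then $a-m$ is bounded. By Theorem \ref{thm:ext} and the uniqueness of Laplace transforms, there are a random variable $z>0$ and constants $a_i>0$ such that $z_1$, $z_2$ and $z_1+z_2$ have the laws of $a_1z$, $a_2z$ and $a_3z$. By \eqref{eq:Ztail}, $\E z^\chi<\infty$ for all $\chi\in(0,1)$. Subadditivity gives $a_3^\chi\le a_1^\chi+a_2^\chi$, and so $a_3\le a_1+a_2$. The reverse Minkowski inequality with exponent $1/2$ gives $a_3\ge a_1+a_2$, with equality only if $z_1/z_2$ is constant. Hence $z_1=cz_2$ a.s.\ for some $c>0$.

We show that this is impossible. For either of the two measures and an integer $s$, write $Z=\sum_{v\in\cN(s)}Z_v$, where $Z_v$ is the contribution of the descendants of $v$. Since $Z=\lim_kZ^k$ and the tube only constrains times after $k$, the measure $Z_v$ is a function of the subtree rooted at $(s,X_v(s))$. Given the path of the initial particle, there is no branching before time $s$ with probability at least $e^{-s}$, and then $Z=Z_v$. So the identity $z_1=cz_2$ holds for the subtree rooted at $(s,x)$, for almost every $x$. Therefore, almost surely,
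\begin{equation}\label{eq:prop}
Z^{(1)}_v(\Sp)=cZ^{(2)}_v(\Sp)\qquad\text{for all }v\in\cN(s).
\end{equation}

On the other hand, for both measures,
\begin{equation}\label{eq:dir}
\sum_{v\in\cN(s)}\int|\theta-\theta_v(s)|\,Z_v(d\theta)\longrightarrow0\qquad\text{in probability as }s\to\infty .
\end{equation}
To see this, replace $Z$ by $Z^k$, at a cost of at most $2(Z-Z^k)(\Sp)$. Fix $\ell$ large. By the supermartingale property, Lemma \ref{lem:limit} and Fatou's lemma, the expectation of the resulting sum is at most $C_\ell\liminf_t\hat\P[|\theta_T-\theta_s|]$. By \eqref{eq:contig} and \eqref{eq:tau}, this is at most
\[
C_{k,\ell}\sup_{T\ge1}\bQ_T\Big[\sup_{u,u'\ge s/2}|\omega_u-\omega_{u'}|^2\Big]^{1/2},
\]
which tends to $0$ by Proposition \ref{prop:energy}(iii). This proves \eqref{eq:dir}.

Let $e_1$ be the unit vector of angle $0$. For every $v$ we have $|e_1-\theta_v(s)|+|e_1+\theta_v(s)|\ge2$. By \eqref{eq:prop},
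\[
2z_1\le\sum_{v\in\cN(s)}|e_1-\theta_v(s)|\,Z^{(1)}_v(\Sp)+c\sum_{v\in\cN(s)}|e_1+\theta_v(s)|\,Z^{(2)}_v(\Sp).
\]
The right-hand side tends to $0$ by \eqref{eq:dir}. This contradicts $z_1>0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABBS} E.~A\"id\'ekon, J.~Berestycki, \'E.~Brunet and Z.~Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013), 405--451.
\bibitem{And} T.~W.~Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.
\bibitem{ABK12} L.-P.~Arguin, A.~Bovier and N.~Kistler. Poissonian statistics in the extremal process of branching Brownian motion. \emph{Ann. Appl. Probab.} 22 (2012), 1693--1711.
\bibitem{ABK13} L.-P.~Arguin, A.~Bovier and N.~Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013), 535--574.
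\bibitem{AH} S.~Asmussen and H.~Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 195--212.
\bibitem{BGP} J.~Berestycki, D.~Geldbach and M.~Pain. Polynomial slowdown in an angle-dependent 2d branching Brownian motion. arXiv:2506.10623.
\bibitem{BKLMZ} J.~Berestycki, Y.~H.~Kim, E.~Lubetzky, B.~Mallein and O.~Zeitouni. The extremal point process of branching Brownian motion in $\R^d$. \emph{Ann. Probab.} 52 (2024), 955--982.
\bibitem{Bra78} M.~Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31 (1978), 531--581.
\bibitem{Bra83} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.
\bibitem{DE} A.~Dvoretzky and P.~Erd\H os. Some problems on random walk in space. In \emph{Proc. Second Berkeley Symposium} (1951), 353--367.
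\bibitem{FZ} M.~Fang and O.~Zeitouni. Slowdown for time inhomogeneous branching Brownian motion. \emph{J. Stat. Phys.} 149 (2012), 1--9.
\bibitem{FH} R.~P.~Feynman and A.~R.~Hibbs. \emph{Quantum Mechanics and Path Integrals}. McGraw-Hill, 1965.
\bibitem{GMR} C.~Graham, L.~Mytnik and L.~Ryzhik. Persistent anisotropy in multi-dimensional branching Brownian motion. arXiv:2608.20537.
\bibitem{HH} P.~Hanigk and L.~Hartung. Branching Brownian motion with increased branching rate on the half-line. arXiv:2612.22700.
\bibitem{HaHa} R.~Hardy and S.~C.~Harris. A spine approach to branching diffusions with applications to $L^p$-convergence of martingales. In \emph{S\'eminaire de Probabilit\'es XLII} (2009), 281--330.
\bibitem{KLZ} Y.~H.~Kim, E.~Lubetzky and O.~Zeitouni. The maximum of branching Brownian motion in $\R^d$. \emph{Ann. Appl. Probab.} 33 (2023), 1315--1368.
\bibitem{LS} S.~P.~Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.
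\bibitem{MZ} P.~Maillard and O.~Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1144--1160.
\bibitem{Mal} B.~Mallein. Maximal displacement of $d$-dimensional branching Brownian motion. \emph{Electron. Commun. Probab.} 20 (2015), no.~76.
\bibitem{Nov} A.~A.~Novikov. On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary. \emph{Math. USSR Sb.} 38 (1981), 495--505.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.
\bibitem{SBM} R.~Stasi\'nski, J.~Berestycki and B.~Mallein. Derivative martingale of the branching Brownian motion in dimension $d\ge1$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1786--1810.
\bibitem{Uch} K.~Uchiyama. Brownian first exit from and sojourn over one sided moving boundary and application. \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 75--116.
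\end{thebibliography}

\end{document}
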